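\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\alg}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\hh}{\hat{\mathbf{h}}}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\MSE}{MSE}
\DeclareMathOperator{\Lap}{Lap}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\specLB}{specLB}

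\begin{document}

\title{A Short Proof of Near Optimality\\ for Private Convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fawaz, Muthukrishnan, and Nikolov showed that independent noise in the
Fourier domain is a nearly optimal way to release the convolution of a
private vector $\bx$ with any public vector $\bh$ under
$(\eps,\delta)$-differential privacy. The core of their result is a
spectral lower bound, obtained from hereditary discrepancy and
determinants.

We prove a stronger lower bound in half a page, from the definition of
privacy. Cancelling the phases of the Fourier coefficients of $\bh$
preserves the error and makes every diagonal entry of the convolution
matrix equal to $\|\hh\|_1/\sqrt N$. Output $i$ must then err by about
this much in order to hide input bit $i$. The proof uses only Boolean
inputs and is valid for all $\eps\ge0$ and $\delta<1$. It shows that
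the Fourier mechanism is optimal up to a factor that does not depend
on $N$ or $\bh$.
\end{abstract}

\section{Introduction}

How much noise does a given workload of linear queries require under
differential privacy~\cite{DMNS}? The data is a histogram
$\bx\in\R^N$, the workload is a matrix, and an algorithm is judged by
its expected squared error per query. We consider workloads made of the
$N$ cyclic shifts of one public vector, so that the true answer is a
\emph{convolution} $\bh\ast\bx$. Linear filters on time series have this
form, and so do marginal queries if $\Z/N\Z$ is replaced by $(\Z/2\Z)^d$.

Fawaz, Muthukrishnan, and Nikolov~\cite{FMN} answered the question for
every $\bh$, up to polylogarithmic factors. Let
$|\hat h_{(1)}|\ge\dots\ge|\hat h_{(N)}|$ be the sorted magnitudes of the
normalized Fourier coefficients of $\bh$, and let
\[
  \specLB(\bh)=\max_{1\le K\le N}\frac{K^2|\hat h_{(K)}|^2}{N\log^2N}.
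\]
Their main lower bound~\cite[Theorem 5]{FMN} says that, for small
enough $\eps$ and $\delta$, every $(\eps,\delta)$-differentially private
algorithm has mean squared error $\Omega(\specLB(\bh))$. Their proof
finds the hard input in $\{0,1\}^N$. They also give an $O(N\log N)$ time
algorithm whose error exceeds $\specLB(\bh)$ by a factor
$O(\eps^{-2}\ln(1/\delta)\log^4N)$~\cite[Theorems 9 and 10]{FMN}.

We give an elementary proof of the lower bound
\[
  \MSE\ \ge\ \frac{1-\delta}{8e^{\eps}}\cdot\frac{\|\hh\|_1^2}{N},
\]
again on Boolean inputs. It improves on $\specLB(\bh)$ by a factor of
order at least $\log^2N$, and it removes the whole factor $\log^4N$
from the optimality guarantee. The proof rests on two observations.
\begin{itemize}
\item If input bit $i$ moves the $i$-th true answer by $s$, then a
  private algorithm has squared error $\Omega(s^2)$ in that answer, on
  average over the Boolean cube. So the diagonal of a workload bounds
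  its error from below.
\item A unitary map applied to the answers does not change the error,
  so we may first choose one that makes the diagonal large.
\end{itemize}
We also prove the upper bound, which makes the near optimality theorem
self-contained. The algorithm and its noise scales are those
of~\cite{FMN}; our contribution is the proof of the lower bound.

\textbf{Related work}. The proof in~\cite{FMN} relies on two outside
theorems: the discrepancy lower bound on private error of Muthukrishnan
and Nikolov~\cite{MN}, and a determinant lower bound on discrepancy
after Lov\'asz, Spencer, and Vesztergombi~\cite{LSV}. It applies them to
spectral projections of the workload by way of the Binet--Cauchy
formula. Nikolov, Talwar, and Zhang~\cite{NTZ} extended near optimality
to all workloads with tools from convex geometry.

For databases of unbounded size, a lower bound of order $\|\hh\|_1^2/N$
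is already known, and the simplest previous route we know of to a bound
for every $\bh$ is that of Edmonds, Nikolov, and Ullman~\cite{ENU}. One
first makes the noise independent of the data, by a reduction of
Bhaskara et al.~\cite{BDKT}. One then bounds the variance of the noise
in every direction, and turns its covariance matrix into a
factorization of the workload. Finally, one bounds the cost of any
factorization by the sum of the singular values, as in Li and
Miklau~\cite{LM} and Henzinger, Upadhyay, and Upadhyay~\cite{HUU}; see
also~\cite{LUZ}. Our proof needs no reduction, covariance matrix, or
factorization norm. Moreover, the reduction uses large databases, so
that route does not by itself give the Boolean hard input
of~\cite{FMN}. Within the class of factorization mechanisms, Lebeda,
Nikolov, and Tang~\cite{LNT} prove that Fourier noise is exactly optimal
for product queries, which include convolutions.

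The argument closest to ours is a warm-up in the proof overview of
Bairaktari, Dahl, and Larsen~\cite{BDL}, who study running sums. They
attack each input bit with its own linear measurement of the output,
apply a one-dimensional noise bound, and choose the measurements to be
orthonormal. Our proof has the same outline. What we add is a choice of
measurements that gives a tight bound for every $\bh$, and in fact
gives the singular value bound for every matrix. For convolutions this
choice is known in signal processing as the phase-only matched
filter~\cite{HG}; in general it comes from the polar decomposition.
Averaging two-point tests over the edges of a cube is Assouad's
method~\cite{Assouad}, which has been used in privacy by Duchi, Jordan,
and Wainwright~\cite{DJW} and by Acharya, Sun, and Zhang~\cite{ASZ}.

\textbf{Organization}. Section~\ref{sec:prelim} fixes definitions.
Section~\ref{sec:LB} contains the new proof. Section~\ref{sec:UB}
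analyzes the algorithm and deduces its optimality, and
Section~\ref{sec:gen} records what else the same argument gives.

\section{Preliminaries}\label{sec:prelim}

\emph{Notation:} We assume $N\ge2$ and index vectors by
$\{0,\dots,N-1\}$. The standard basis vectors are $\vec e_i$, the
imaginary unit is $j$, and $\bA^H$ is the conjugate transpose of $\bA$.
We write $\log$ for $\log_2$. The distribution $\Lap(b)$ has density
$e^{-|y|/b}/(2b)$ on $\R$, mean $0$, and variance $2b^2$.

\subsection{Convolution and the Fourier Basis}

For $\bh,\bx\in\R^N$, the circular convolution is $\bh\ast\bx=\bH\bx$,
where $H_{kn}=h_{(k-n)\bmod N}$. Let $\bF$ be the unitary matrix with
entries $F_{mn}=e^{-2\pi jmn/N}/\sqrt N$, and write $\hat\bx=\bF\bx$ and
$\hh=\bF\bh$. The convolution theorem states that
\begin{equation}\label{eq:diag}
  \bH=\bF^H\diag(\sqrt N\,\hh)\,\bF .
\end{equation}

\subsection{Privacy Model}

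Inputs $\bx,\bx'$ are \emph{neighbors} if $\|\bx-\bx'\|_1\le1$.

\begin{definition}
An algorithm $\alg$ is $(\eps,\delta)$-differentially private on
$X\subseteq\R^N$ if
$\Pr[\alg(\bx)\in T]\le e^\eps\Pr[\alg(\bx')\in T]+\delta$
whenever $\bx,\bx'\in X$ are neighbors and $T$ is a measurable set of
outputs.
\end{definition}

Our lower bound assumes privacy only on $\{0,1\}^N$, while the upper
bound provides it on all of $\R^N$. Any fixed function of a private
output is private, as one sees by taking preimages.

The next lemma is used only for the upper bound. Up to the constant, it
is the composition bound of Dwork, Rothblum, and Vadhan~\cite{DRV} for
Laplace noise. We prove it in Appendix~\ref{app:lap} in order to keep
the exact constant stated in~\cite{FMN}.

\begin{lemma}\label{lm:lap}
Let $0<\eps\le1$ and $0<\delta\le1/2$. Suppose that $g:\R^N\to\R^d$
satisfies $\|g(\bx)-g(\bx')\|_2^2\le\eps^2/(2\ln(1/\delta))$ for all
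neighbors, and let $\bw$ have independent $\Lap(1)$ coordinates. Then
$\bx\mapsto g(\bx)+\bw$ is $(\eps,\delta)$-differentially private on
$\R^N$.
\end{lemma}

\subsection{Accuracy}

The mean squared error of an algorithm $\alg$ with outputs in $\C^N$ is
\[
  \MSE=\sup_{\bx}\frac1N\E\|\alg(\bx)-\bH\bx\|_2^2,
\]
where $\bx$ ranges over the inputs of $\alg$. The algorithm may be
biased, and its noise may depend on $\bx$.

\section{Lower Bounds}\label{sec:LB}

\begin{theorem}\label{thm:lb}
Let $\bh\in\R^N$, $\eps\ge0$, and $0\le\delta<1$. If $\alg$ is
$(\eps,\delta)$-differentially private on $\{0,1\}^N$, then
\[
  \MSE\ \ge\ \frac1{2^N}\sum_{\bx\in\{0,1\}^N}
  \frac1N\E\|\alg(\bx)-\bH\bx\|_2^2
  \ \ge\ \frac{1-\delta}{8e^\eps}\cdot\frac{\|\hh\|_1^2}{N}.
\]
\end{theorem}

Since $\|\hh\|_1\ge K|\hat h_{(K)}|$ for every $K$, we have
$\|\hh\|_1^2/N\ge\specLB(\bh)\log^2N$. Theorem~\ref{thm:lb} therefore
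implies \cite[Theorem 5]{FMN}.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
\textbf{Cancelling the phases.} Choose $u_m\in\C$ with $|u_m|=1$ and
$u_m\hat h_m=|\hat h_m|$. The matrix $\bU=\bF^H\diag(\vec u)\bF$ is
unitary, and by \eqref{eq:diag}, for every $i$,
\begin{equation}\label{eq:s}
  (\bU\bH)_{ii}=\sum_m|F_{mi}|^2\sqrt N\,|\hat h_m|
  =\frac{\|\hh\|_1}{\sqrt N}=:s.
\end{equation}
Let $Z(\bx)=\bU(\alg(\bx)-\bH\bx)$ be the rotated error.

\textbf{Testing one bit.} Fix $i$ and an edge $\bx$,
$\bx'=\bx+\vec e_i$ of the cube $\{0,1\}^N$. Define
\begin{gather*}
  T=\{\by:\ \re\,(\bU(\by-\bH\bx))_i\ge s/2\},\\
  p=\Pr[\alg(\bx)\in T],\qquad q=\Pr[\alg(\bx')\notin T].
\end{gather*}
If $\alg(\bx)\in T$, then $\re Z_i(\bx)\ge s/2$. If
$\alg(\bx')\notin T$, then by \eqref{eq:s},
\[
  \re Z_i(\bx')=\re\,(\bU(\alg(\bx')-\bH\bx))_i-s<-s/2 .
\]
Privacy gives $1-q\le e^\eps p+\delta$, so
$e^{\eps}(p+q)\ge1-\delta$. Hence
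\begin{equation}\label{eq:edge}
  \E|Z_i(\bx)|^2+\E|Z_i(\bx')|^2\ \ge\ \frac{s^2}{4}(p+q)
  \ \ge\ \frac{1-\delta}{4e^\eps}\,s^2 .
\end{equation}

\textbf{Averaging.} The edges in direction $i$ partition the cube into
pairs. So the average of $\E|Z_i(\bx)|^2$ over the cube is at least
$(1-\delta)s^2/(8e^\eps)$. Now average over $i$, and use
$\sum_i|Z_i(\bx)|^2=\|\alg(\bx)-\bH\bx\|_2^2$.
\end{proof}

\section{Upper Bounds}\label{sec:UB}

Algorithm~\ref{alg:F} is the Fourier mechanism of~\cite{FMN}, with its
treatment of complex numbers made explicit. Real noise would leave the
imaginary part of a Fourier coefficient exposed. We therefore perturb
both parts and keep the real part of the output, as has been done with
Gaussian noise~\cite{CMRT}. We assume $\bh\ne\vec0$, since otherwise
there is nothing to compute.

\begin{algorithm}[ht]
\caption{\textsc{Fourier Mechanism}}\label{alg:F}
\begin{algorithmic}
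\STATE Compute $\hat\bx$ and $\hh$. Let $I=\{m:\hat h_m\ne0\}$ and
  $\gamma=2\ln(1/\delta)\|\hh\|_1/(\eps^2N)$.
\STATE For $m\in I$, let $b_m=(\gamma/|\hat h_m|)^{1/2}$, and draw
  $\re z_m$ and $\im z_m$ from $\Lap(b_m)$, all independently. For
  $m\notin I$, let $z_m=0$.
\STATE Return $\tilde\by=\re\big(\bF^H\diag(\sqrt N\,\hh)
  (\hat\bx+\vec z)\big)$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}[\cite{FMN}]\label{thm:ub}
For $0<\eps\le1$ and $0<\delta\le1/2$, Algorithm~\ref{alg:F} is
$(\eps,\delta)$-differentially private on $\R^N$, takes $O(N\log N)$
operations, and has
\[
  \MSE=\frac{4\ln(1/\delta)}{\eps^2}\cdot\frac{\|\hh\|_1^2}{N}.
\]
\end{theorem}

The two bounds depend on $\bh$ through the same quantity, so optimality
is immediate. We record it before turning to the proof of
Theorem~\ref{thm:ub}.

\begin{theorem}\label{thm:opt}
Let $0<\eps\le1$ and $0<\delta\le1/2$. For every $\bh$, the error of
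Algorithm~\ref{alg:F} is at most $64e\ln(1/\delta)/\eps^2$ times that of
any algorithm that is $(\eps,\delta)$-differentially private on
$\{0,1\}^N$. It is also at most
\[
  \frac{4\ln(1/\delta)}{\eps^2}\,(1+\ln|I|)^2\,\log^2N\cdot\specLB(\bh).
\]
\end{theorem}
\begin{proof}
The ratio of the bounds in Theorems~\ref{thm:ub} and~\ref{thm:lb} is
$32e^\eps\ln(1/\delta)/((1-\delta)\eps^2)$, which gives the first claim.
The second claim is the form stated in \cite[Theorem 10]{FMN}. As there,
it follows by summing
$|\hat h_{(K)}|\le K^{-1}\sqrt{N\specLB(\bh)}\,\log N$ over
$1\le K\le|I|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
The algorithm performs three fast Fourier transforms and $O(N)$ other
operations.

\textbf{Privacy.} Let
$g(\bx)=(\re\hat x_m/b_m,\ \im\hat x_m/b_m)_{m\in I}$. The output is a
fixed function of $g(\bx)+\bw$, where $\bw$ has independent $\Lap(1)$
coordinates. Neighbors satisfy $|\hat x_m-\hat x'_m|\le1/\sqrt N$, so
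\[
  \|g(\bx)-g(\bx')\|_2^2\le\sum_{m\in I}\frac1{Nb_m^2}
  =\frac{\|\hh\|_1}{N\gamma}=\frac{\eps^2}{2\ln(1/\delta)},
\]
and Lemma~\ref{lm:lap} applies.

\textbf{Accuracy.} Since $\bH\bx$ is real, \eqref{eq:diag} gives
\[
  (\tilde\by-\bH\bx)_k=\sum_{m\in I}
  \re\big(e^{2\pi jmk/N}\hat h_mz_m\big).
\]
The summands are independent, with mean zero and variances
$2|\hat h_m|^2b_m^2=2\gamma|\hat h_m|$. Every coordinate thus has
expected squared error $2\gamma\|\hh\|_1$, as claimed.
\end{proof}

\textbf{Range of parameters}. Theorem~\ref{thm:ub} covers the small
$\eps$ and $\delta$ for which \cite{FMN} proves optimality. The upper
bound is stated there without a range, but some restriction is
necessary. For $\bh=\vec e_0$, the noise in $\tilde y_0$ converges in
distribution, as $N\to\infty$, to a centered Gaussian of variance
$4\ln(1/\delta)/\eps^2$. Consider the event $\tilde y_0\ge1/2$ on the
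inputs $\vec e_0$ and $\vec0$. By the Gaussian tail bound, privacy for
all $N$ would force
$1-\delta\le(1+e^\eps)\exp(-\eps^2/(32\ln(1/\delta)))$. For fixed
$\delta$, this fails when $\eps$ is large.

\section{Generalizations and Applications}\label{sec:gen}

Nothing in this section is needed for the theorems above.

\subsection{Larger Databases}

Stretching the cube recovers the dependence on $\eps$ known
from~\cite{ENU,HUU}, using counts of size only $O(1/\eps)$.

\begin{corollary}
Let $0<\eps+\delta\le1/2$ and $k=\lfloor1/(2(\eps+\delta))\rfloor$. Any
algorithm that is $(\eps,\delta)$-differentially private on
$\{0,\dots,k\}^N$ has
\[
  \MSE\ge\frac{1}{256(\eps+\delta)^2}\cdot\frac{\|\hh\|_1^2}{N}.
\]
\end{corollary}
\begin{proof}
If $P$ and $P'$ are the probabilities of an event on two neighbors, then
$P\ge e^{-\eps}(P'-\delta)\ge P'-\eps-\delta$. Repeat the proof of
Theorem~\ref{thm:lb} on the cube $\{0,k\}^N$, with $ks$ in place of $s$.
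The ends of an edge are now $k$ steps apart, so
$p+q\ge1-k(\eps+\delta)\ge1/2$ in \eqref{eq:edge}. This gives
$\MSE\ge k^2s^2/16$, and $k\ge1/(4(\eps+\delta))$.
\end{proof}

On such databases, Algorithm~\ref{alg:F} is therefore within a factor
$O(\ln(1/\delta))$ of optimal whenever $0<\delta\le\eps\le1/4$.

\subsection{Arbitrary Linear Queries}

Let $\|\bA\|_{\rm tr}$ be the sum of the singular values of $\bA$. The
singular value bound of~\cite{ENU,LM,HUU} already holds, for constant
$\eps$ and $\delta$, on a random Boolean input.

\begin{corollary}
Let $\bA\in\C^{M\times N}$, let $\alg$ be
$(\eps,\delta)$-differentially private on $\{0,1\}^N$, and let $\bx$ be
uniform on $\{0,1\}^N$. Then
\[
  \E\|\alg(\bx)-\bA\bx\|_2^2\ge
  \frac{1-\delta}{8e^\eps}\cdot\frac{\|\bA\|_{\rm tr}^2}{N}.
\]
\end{corollary}
\begin{proof}
Take a reduced singular value decomposition
$\bA=\vec V\vec\Sigma\vec W^H$ and let $\bU=\vec W\vec V^H$. Then $\bU$
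does not increase Euclidean norms, and
$\bU\bA=\vec W\vec\Sigma\vec W^H$ has diagonal entries $s_i\ge0$ with
sum $\|\bA\|_{\rm tr}$. Inequality \eqref{eq:edge} holds with $\bA$ and
$s_i$ in place of $\bH$ and $s$. Average over the cube, sum over $i$,
and use $\sum_is_i^2\ge(\sum_is_i)^2/N$.
\end{proof}

\subsection{Window Sums and Generalized Marginals}

Let $N$ be even and let $\bh$ be the indicator of $N/2$ consecutive
positions. Summing a geometric series gives $|\hat h_0|=\sqrt N/2$,
$|\hat h_m|=1/(\sqrt N\sin(\pi m/N))$ for odd $m$, and $\hat h_m=0$
otherwise. So $\|\hh\|_1=\Theta(\sqrt N\log N)$, and the optimal error is
$\Theta(\log^2N)$ for fixed $\eps$ and $\delta$ in the range of
Theorem~\ref{thm:ub}. This is the same order as for running
sums~\cite{HUU}. It corrects the estimate $O(1)$ given for this filter
in \cite[Section 5.2]{FMN}, on which the main results of that paper do
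not depend.

Our proofs use only \eqref{eq:diag} and the fact that $\bF$ is unitary
with entries of modulus $1/\sqrt N$. The privacy and error bounds
therefore hold for convolution over any abelian group of order $N$. For
$(\Z/2\Z)^d$, this removes the factor $d^4$ from the optimality
guarantee for the generalized marginal queries of~\cite{FMN}.

\section{Conclusion}

For fixed small $\eps$ and $\delta$, the optimal error for private
convolution is $\Theta(\|\hh\|_1^2/N)$, and a uniformly random Boolean
input is hard for every $\bh$. The lower bound takes one unitary map
and one threshold test per coordinate. Like the bound of~\cite{FMN}, it
does not capture the factor $\ln(1/\delta)$, and it does not address
databases with far fewer than $N$ records.

\begin{thebibliography}{99}
\small
\bibitem{ASZ} J.~Acharya, Z.~Sun, and H.~Zhang. Differentially private
Assouad, Fano, and Le Cam. \emph{ALT}, 2021. arXiv:2004.06830.

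\bibitem{Assouad} P.~Assouad. Deux remarques sur l'estimation.
\emph{C. R. Acad. Sci. Paris S\'er. I}, 296, 1983.

\bibitem{BDL} K.~Bairaktari, M.~E.~Dahl, and K.~G.~Larsen. The binary
tree mechanism is optimal for differentially private continual
counting. arXiv:2607.00876, 2026.

\bibitem{BDKT} A.~Bhaskara, D.~Dadush, R.~Krishnaswamy, and K.~Talwar.
Unconditional differentially private mechanisms for linear queries.
\emph{STOC}, 2012.

\bibitem{BS} M.~Bun and T.~Steinke. Concentrated differential privacy:
simplifications, extensions, and lower bounds. \emph{TCC}, 2016.

\bibitem{CKS} C.~Canonne, G.~Kamath, and T.~Steinke. The discrete
Gaussian for differential privacy. \emph{NeurIPS}, 2020.

\bibitem{CMRT} C.~Choquette-Choo, H.~B.~McMahan, K.~Rush, and
A.~Thakurta. Multi-epoch matrix factorization mechanisms for private
machine learning. \emph{ICML}, 2023.

\bibitem{DJW} J.~Duchi, M.~Jordan, and M.~Wainwright. Minimax optimal
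procedures for locally private estimation. \emph{JASA}, 113, 2018.
arXiv:1604.02390.

\bibitem{DMNS} C.~Dwork, F.~McSherry, K.~Nissim, and A.~Smith.
Calibrating noise to sensitivity in private data analysis.
\emph{TCC}, 2006.

\bibitem{DRV} C.~Dwork, G.~Rothblum, and S.~Vadhan. Boosting and
differential privacy. \emph{FOCS}, 2010.

\bibitem{ENU} A.~Edmonds, A.~Nikolov, and J.~Ullman. The power of
factorization mechanisms in local and central differential privacy.
\emph{STOC}, 2020. arXiv:1911.08339.

\bibitem{FMN} N.~Fawaz, S.~Muthukrishnan, and A.~Nikolov. Nearly optimal
private convolution. \emph{ESA}, 2013. Numbering follows
arXiv:1301.6447.

\bibitem{HUU} M.~Henzinger, J.~Upadhyay, and S.~Upadhyay. Almost tight
error bounds on differentially private continual counting.
\emph{SODA}, 2023. arXiv:2211.05006.

\bibitem{Hoeffding} W.~Hoeffding. Probability inequalities for sums of
bounded random variables. \emph{JASA}, 58, 1963.

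\bibitem{HG} J.~Horner and P.~Gianino. Phase-only matched filtering.
\emph{Applied Optics}, 23, 1984.

\bibitem{LNT} C.~J.~Lebeda, A.~Nikolov, and H.~Tang. Weighted Fourier
factorizations: optimal Gaussian noise for differentially private
marginal and product queries. arXiv:2512.21499, 2025.

\bibitem{LM} C.~Li and G.~Miklau. Optimal error of query sets under the
differentially-private matrix mechanism. \emph{ICDT}, 2013.
arXiv:1202.3399.

\bibitem{LUZ} J.~Liu, J.~Upadhyay, and Z.~Zou. Optimality of matrix
mechanism on $\ell_p^p$-metric. \emph{ICLR}, 2025. arXiv:2406.02140.

\bibitem{LSV} L.~Lov\'asz, J.~Spencer, and K.~Vesztergombi. Discrepancy
of set-systems and matrices. \emph{European J. Combin.}, 7, 1986.

\bibitem{MN} S.~Muthukrishnan and A.~Nikolov. Optimal private halfspace
counting via discrepancy. \emph{STOC}, 2012.

\bibitem{NTZ} A.~Nikolov, K.~Talwar, and L.~Zhang. The geometry of
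differential privacy: the sparse and approximate cases.
\emph{STOC}, 2013.
\end{thebibliography}

\appendix
\section{Privacy of Independent Laplace Noise}\label{app:lap}

This is the usual moment bound on the privacy loss~\cite{DRV,BS},
converted to a bound on $\delta$ in the manner of~\cite{CKS}. We use
Hoeffding's lemma~\cite{Hoeffding}: if $|Y|\le a$, then
$\E e^{\lambda Y}\le\exp(\lambda\E Y+\lambda^2a^2/2)$ for all real
$\lambda$.

\begin{proof}[Proof of Lemma~\ref{lm:lap}]
Let $L=\ln(1/\delta)$ and $\lambda=2L/\eps$. Fix neighbors $\bx,\bx'$
and let $\bt=g(\bx)-g(\bx')$, so that $\lambda\|\bt\|_2^2\le\eps$. With
$f$ the density of $\bw$, define
\[
  \ell=\ln\frac{f(\bw)}{f(\bw+\bt)}=\sum_r\big(|w_r+t_r|-|w_r|\big).
\]
The terms are independent. The $r$-th has absolute value at most $|t_r|$
and mean $|t_r|+e^{-|t_r|}-1\le t_r^2/2$. By Hoeffding's lemma,
\[
  \E e^{\lambda\ell}\le\exp\big(\lambda(\lambda+1)\|\bt\|_2^2/2\big)
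  \le e^{L+\eps/2}.
\]
Write $v_+=\max(v,0)$. For all real $v$ we have
$(1-e^{-v})_+\le v_+\le e^{\lambda v}/(e\lambda)$. So for any
measurable $T$,
\begin{align*}
  &\Pr[g(\bx)+\bw\in T]-e^\eps\Pr[g(\bx')+\bw\in T]\\
  &\qquad=\int_{T-g(\bx)}\big(f(\bw)-e^\eps f(\bw+\bt)\big)\,d\bw
  \ \le\ \E\,(1-e^{\eps-\ell})_+\\
  &\qquad\le\frac{e^{-\lambda\eps}\E e^{\lambda\ell}}{e\lambda}
  \ \le\ \delta\cdot\frac{\eps\,e^{\eps/2-1}}{2L}\ \le\ \delta .
\end{align*}
The last step uses $\eps\le1$ and $2L\ge2\ln2>1$.
\end{proof}

\end{document}
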